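# One-sided faithful flatness and nonprojective Hopf modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any field we construct a Hopf algebra with bijective antipode which is free as a left module over a right coideal subalgebra of dimension 9, but is not flat as a right module. We also show that relative Hopf modules need not be projective under faithful flatness on both sides, even for the quantum group $SL_2$. This answers a question of Masuoka and two questions of Skryabin in the negative. For Hopf algebras of finite global dimension we give a necessary and sufficient condition for projectivity of all Hopf modules.

## Introduction

All Hopf algebras in this paper are defined over a field $k$ and have bijective antipode $S$. A right coideal subalgebra $A$ of a Hopf algebra $H$ determines the left $H$-module factor coalgebra $C=H/HA^+$. By results of Takeuchi [19] and Masuoka [8], faithful flatness of $H$ over $A$ corresponds to faithful coflatness over $C$. There is one such correspondence for the left side and another for the right side.

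In his study of these correspondences Skryabin [15] considered four conditions on relative Hopf modules:

- (0.1) every object of $\mathcal M_A^H$ is a projective right $A$-module;
- (0.2) every object of ${}_H^C\mathcal M$ is an injective left $C$-comodule;
- (0.3) every object of ${}_A\mathcal M^H$ is a projective left $A$-module;
- (0.4) every object of ${}_H\mathcal M^C$ is an injective right $C$-comodule.

Masuoka had asked whether left faithful flatness implies (0.3) [8, Question 1.9]. Skryabin proved (0.1)–(0.4) under two assumptions [15, Th. 8.6]. The first is faithful flatness on both sides. The second is finiteness of either the weak global dimension of $A$ or the global dimension of $C$. He asked whether faithful flatness is always left-right symmetric, and whether the second assumption can be omitted.

Symmetry is known for subbialgebras [13, Cor. 1.8] and for finite-dimensional quasi-Frobenius coideal subalgebras [15, Cor. 7.6]. A bimodule retraction $H\to A$ also ensures faithful flatness on both sides [2]. Projectivity of Hopf modules is known for faithfully flat extensions of Hopf subalgebras [4], [9], and for finite-dimensional coideal subalgebras of weakly finite Hopf algebras [14, Th. 6.1]. A further question of [15], whether coflatness implies faithful coflatness, was answered negatively in [16, Cor. 1.4]. In those examples flatness fails on both sides, so they leave the questions above open.

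Our main result is

**Theorem 4.2.** *Over every field there exist a finitely presented Hopf algebra $H$ with $S^4=\mathrm{id}$ and a hereditary right coideal subalgebra $A$ of dimension $9$ such that $H$ is a free left $A$-module, but not a flat right $A$-module.*

This already answers Masuoka's question. The answer remains negative when both sides are assumed.

**Theorem 5.1.** *Over every field there exist a finitely presented Hopf algebra $H$ with $S^4=\mathrm{id}$ and a right coideal subalgebra $A$ of dimension $7$ such that $H$ is left and right faithfully flat over $A$, while $\mathcal M_A^H$ contains a finite-dimensional object of infinite flat dimension over $A$.*

These Hopf algebras are not weakly finite. The second phenomenon, however, also occurs for a cosemisimple noetherian domain.

**Theorem 7.1.** *Let $\operatorname{char}k=0$, and let $q\in k^\times$ not be a root of unity. Then $H=\mathcal O_q(SL_2)$ has a right coideal subalgebra over which it is left and right faithfully flat, and for which none of $(0.1)$–$(0.4)$ holds.*

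On the positive side we weaken the hypothesis of [15, Th. 8.6] and prove a converse.

**Theorem 6.1.** *Let $A$ be a right coideal subalgebra of $H$, and $C=H/HA^+$.*

1. *Conditions $(0.1)$ and $(0.3)$ are equivalent, and they imply $(0.2)$ and $(0.4)$. If $A={}^{\mathrm{co}\,C}H$, all four are equivalent.*
2. *They hold if $H$ is flat over $A$ on both sides, faithfully flat on at least one side, and either $\operatorname{w.gl.dim}A<\infty$ or $\operatorname{gl.dim}C<\infty$.*
3. *If $(0.1)$ holds, then $\operatorname{w.gl.dim}A$ is at most the weak global dimension of the algebra $H$, and $\operatorname{gl.dim}C$ is at most the global dimension of the coalgebra $H$.*

Thus the condition in (2) is necessary and sufficient for (0.1) whenever one of the two dimensions of $H$ is finite. None of its three parts can be omitted, as shown by Theorem 4.2, by $k[t]\subset k[t,t^{-1}]$, and by Theorem 5.1, respectively.

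The Hopf algebras in Theorems 4.2 and 5.1 are variants of Manin's universal coacting Hopf algebras [6], which build on Takeuchi's free Hopf algebras [18]. As in [16], we use an infinite-dimensional module to show that the universal object does not collapse. The new ingredient is the construction of this module from a bimodule commuting with $A^*$, given in section 2.

Two related questions are not settled here. We do not know whether asymmetry can occur in a weakly finite Hopf algebra. Nor do we know whether left faithful flatness together with right flatness always implies right faithful flatness (cf. [15, Th. 7.4]).

## 1. Conventions and known facts

Unadorned tensor products are over $k$. We use the notation of [15] for categories of modules, comodules and Hopf modules. For example, $\mathcal M_A^H$ and ${}_A\mathcal M^H$ consist of the right and left $A$-modules in the monoidal category of right $H$-comodules. A comodule is coflat if and only if it is injective, and faithfully coflat if and only if it is an injective cogenerator.

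Let $A$ be a right coideal subalgebra of $H$, and $C=H/HA^+$. We will use the following results.

**(F1)** $H$ is left flat over $A$ if and only if $M\mapsto M/MA^+$ is exact on $\mathcal M_A^H$ [15, Lemma 4.1]. If, in addition, $A$ is simple in $\mathcal M_A^H$, then $H$ is a projective generator in ${}_A\mathcal M$ [9, Th. 2.1].

**(F2)** The assignments $A\mapsto H/HA^+$ and $C\mapsto{}^{\mathrm{co}\,C}H$ are inverse bijections between the right coideal subalgebras over which $H$ is left faithfully flat and the left $H$-module factor coalgebras over which $H$ is left faithfully coflat. The same holds on the right [15, Th. 1.7]. In the left case $?\,\square_CH:\mathcal M^C\to\mathcal M_A^H$ is an equivalence [19, Th. 1].

**(F3)** For $N\in{}_A\mathcal M^H$ there is a linear bijection $H\otimes_AN\cong H\otimes(N/A^+N)$. This is [15, (2.1)] for $H^{\mathrm{op}}$.

**(F4)** If all objects of $\mathcal M_A^H$ are flat over $A$, then (0.1) holds and $H$ is faithfully flat on both sides [15, Lemma 8.1]. The assignments in (F2) restrict to a bijection between subalgebras satisfying (0.1) and coalgebras satisfying (0.2), and likewise for (0.3) and (0.4) [15, Th. 8.4].

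**(F5)** The forgetful functor ${}_A\mathcal M^H\to{}_A\mathcal M$ has the right adjoint $W\mapsto W\otimes H$, with $A$ acting diagonally. If $H$ is right faithfully flat, then $W\otimes H$ is injective in ${}_A\mathcal M^H$ if and only if $H\otimes_AW$ is an injective $C$-comodule [15, Cor. 1.2, Lemmas 9.1, 9.2].

For a finite-dimensional algebra $A$ we write $D=A^*$, with bimodule structure $(afb)(c)=f(bca)$. The Nakayama functor $?\otimes_AD$ is an equivalence from projective right modules to injective right modules, with inverse $\operatorname{Hom}_A(D,?)$. For finitely generated modules see [1]. The general case follows since both functors preserve direct sums.

In particular, let $P$ be a projective right module and $U$ a vector space. Then every $A$-linear map $U\otimes D\to P\otimes_AD$ has the form $u\otimes f\mapsto\iota(u)\otimes f$ for a unique linear map $\iota:U\to P$. The same statements hold for left modules.

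## 2. Bimodules with a common left and right basis

Let $A$ be a finite-dimensional algebra. Call an $A$-bimodule $X$ *admissible* if it has at most countable dimension, is projective on each side, and is equipped with a bimodule isomorphism
$$X\otimes_AD\cong D\otimes_AX.$$
We identify these two bimodules, denote them by $Z_X$, and write $xf$ and $fx$ for $x\otimes f$ and $f\otimes x$. The bimodule $Z_X$ is injective on each side. The direct sum $X^{(\mathbb N)}$ is again admissible.

A *frame* of $X$ consists of a vector space $U$ and linear maps $\iota_n:U\to X$ and $p_n:Z_X\to U$, indexed by $n\in\mathbb Z/2$, with two properties. First, the maps $U\otimes A\to X$ and $A\otimes U\to X$ induced by each $\iota_n$ are bijective. Second,
$$p_n\bigl(\iota_n(u)f\bigr)=f(1)\,u=p_n\bigl(f\iota_{n+1}(u)\bigr)\qquad(u\in U,\ f\in D).\tag{2.1}$$

**Proposition 2.1.** *Let $X$ be admissible, let $e\in A$ be an idempotent with $AeA=A$, and put $e'=1-e$. Suppose that $e'X$ is a generator in $\mathcal M_A$ and $Xe'$ is a generator in ${}_A\mathcal M$. Then $X^{(\mathbb N)}$ has a frame such that $p_0$ is injective on the first summand $Z_X$ of $Z_X^{(\mathbb N)}$.*

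We build the frame in steps. Consider a copy $Y$ of $X^{(\mathbb N)}$, a vector space $U$ of at most countable dimension, and linear maps $\iota_0,\iota_1:U\to Y$. Put
$$R_n=\iota_n(U)D,\qquad L_n=D\,\iota_{n+1}(U),\qquad B_n=R_n+L_n.$$
Here $R_n$ is a right submodule and $L_n$ a left submodule of $Z_Y$. These data form a *partial frame* if the following conditions hold for both values of $n$:

- (a) there is a linear map $p_n:B_n\to U$, necessarily unique, satisfying (2.1);
- (b) if $z\in B_n$ and $ze'\in R_n$, then $z\in R_n$;
- (c) if $z\in B_n$ and $e'z\in L_n$, then $z\in L_n$.

**Lemma 2.2.** *Given a partial frame and $n\in\mathbb Z/2$, one can extend it to a partial frame on $\tilde Y=Y\oplus Y'\oplus Y''$, where $Y',Y''$ are copies of $X^{(\mathbb N)}$, so that*
$$Z_Y\subset\tilde R_n\cap\tilde L_n,\qquad Z_Y\cap\operatorname{Ker}\tilde p_n\subset B_n.$$

*Proof.* By symmetry we may take $n=0$. Write $Z,Z',Z''$ for $Z_Y,Z_{Y'},Z_{Y''}$, and put
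$$V=Z/B_0,\qquad\tilde U=U\oplus V.$$
Let $p:Z\to\tilde U$ have as its components a linear extension $Z\to U$ of $p_0$ and the projection $Z\to V$. Then $p$ extends $p_0$, and $\operatorname{Ker}p\subset B_0$.

*Extension of $\iota_0$.* Define a homomorphism of right modules
$$\varphi=(\varphi_U,\varphi_V):Z\to\operatorname{Hom}_k(A,\tilde U)=\tilde U\otimes D,\qquad\varphi(z)(a)=p(za).$$
By (2.1), $\varphi(\iota_0(u)f)=u\otimes f$ for $u\in U$. Hence $Z=R_0\oplus N$, where $N=\operatorname{Ker}\varphi_U$ is an injective right module. We claim that
$$z\in N,\quad\varphi_V(z)\in V\otimes e'D\quad\Longrightarrow\quad z=0.\tag{2.2}$$
Indeed, the functions in $e'D$ vanish on $Ae$, so $zAe\subset B_0$. Since $ee'=0$, condition (b) gives $zAe\subset R_0\cap N=0$. As $AeA=A$, we get $z=0$.

Thus $\varphi_V$ embeds $N$ in $V\otimes D$ as a direct summand. Choose an $A$-linear map $r:V\otimes D\to N$ with $r\varphi_V|_N=\mathrm{id}$, and put $Q=(V\otimes D)/\varphi_V(N)$. The module $Q$ is injective. By (2.2), $V\otimes e'D$ embeds in $Q$.

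Any homomorphism of right modules $j:Q\to Z'$ determines a linear map $\sigma:V\to Y'$ by the rule $\sigma(v)f=j(\overline{v\otimes f})$. We choose $j$ so that both maps
$$Q\to Z',\quad y\mapsto e'j(y),\qquad\qquad D\otimes V\to Z',\quad f\otimes v\mapsto f\sigma(v)e'\tag{2.3}$$
are injective. Since $Y'\cong Y'\oplus Y'$, it suffices to meet the two requirements separately.

For the first, note that $e'Z'=e'Y'\otimes_AD$ contains each indecomposable injective right module infinitely often. So $Q$ embeds in $e'Z'$.

For the second, note that the left module $Y'e'$ has a free direct summand of infinite rank. Hence there is a linear map $\xi:V\to Y'e'$ for which $f\otimes v\mapsto f\xi(v)$ is injective. As $Z'$ is an injective right module, the homomorphism
$$V\otimes e'D\to Z',\qquad v\otimes f\mapsto\xi(v)f,$$
extends to $Q$. For this extension $\sigma(v)e'=\xi(v)$, as required.

Now define $\iota_0:V\to Y\oplus Y'$ by
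$$\iota_0(v)f=r(v\otimes f)+j(\overline{v\otimes f}).$$
The $Y'$-component of $\iota_0(v)$ is $\sigma(v)$. The map $u\otimes f\mapsto\iota_0(u)f$ is now a bijection
$$\tilde U\otimes D\to\tilde R_0=Z\oplus j(Q).$$
Its inverse agrees with $\varphi$ on both $R_0$ and $N$. Consequently $\iota_0(u)f\mapsto f(1)u$ is a well-defined linear map $\tilde R_0\to\tilde U$ which extends $p$.

*Extension of $\iota_1$.* Repeat this construction with left and right interchanged. We keep the same $V$ and $p$, and use $\iota_1$, $Y''$ and (c) in place of $\iota_0$, $Y'$ and (b). We obtain $\iota_1:V\to Y\oplus Y''$, with $Y''$-component $\sigma'$, and a homomorphism of left modules $j':Q'\to Z''$ such that
$$\tilde L_0=Z\oplus j'(Q').$$
The rule $f\iota_1(u)\mapsto f(1)u$ defines a linear map on $\tilde L_0$ extending $p$. Moreover, the maps
$$Q'\to Z'',\quad y\mapsto j'(y)e',\qquad\qquad V\otimes D\to Z'',\quad v\otimes f\mapsto e'\sigma'(v)f\tag{2.4}$$
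are injective.

*Verification for $n=0$.* We have $\tilde R_0\cap\tilde L_0=Z$, so the two extensions of $p$ combine to give $\tilde p_0$. This proves (a) and both inclusions in the statement.

Let $z=z_0+j(y)+j'(y')\in\tilde B_0$, where $z_0\in Z$. If $ze'\in\tilde R_0$, then $j'(y')e'=0$, whence $y'=0$ by (2.4). This proves (b). Similarly, (c) follows from (2.3).

*Verification for $n=1$.* We have
$$\tilde R_1=R_1+\iota_1(V)D\subset Z\oplus Z'',\qquad\tilde L_1=L_1+D\iota_0(V)\subset Z\oplus Z'.$$
Projecting to $Z'$ and $Z''$ and using (2.3) and (2.4), we see that the natural map
$$B_1\oplus(V\otimes D)\oplus(D\otimes V)\to\tilde B_1$$
is bijective. This gives (a), and also $\tilde R_1\cap Z=R_1$.

Let $z=z_0+z_1+z_2$ with $z_0\in B_1$, $z_1\in\iota_1(V)D$ and $z_2\in D\iota_0(V)$. Suppose that $ze'\in\tilde R_1$. The $Z'$-component of $z_2e'$ then vanishes, so $z_2=0$ by (2.3). It follows that $z_0e'\in\tilde R_1\cap Z=R_1$. By the old condition (b), $z_0\in R_1$, and hence $z\in\tilde R_1$. This proves (b). The proof of (c) is symmetric. ∎

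*Proof of Proposition 2.1.* Start with $U=0$ and apply Lemma 2.2 for $n=0,1,0,1,\ldots$ After the first step $p_0$ is injective on the initial $Z_Y$.

Pass to the union. Then $Y\cong X^{(\mathbb N)}$, and $R_n=L_n=Z_Y$ for both $n$. So the maps $U\otimes D\to Z_Y$ and $D\otimes U\to Z_Y$ induced by the $\iota_n$ are surjective.

They are also injective. For example, if $\sum\iota_n(u_i)f_i=0$, then multiplying on the right by $a\in A$ and applying $p_n$ gives $\sum f_i(a)u_i=0$. By the Nakayama equivalence, the maps $U\otimes A\to Y$ and $A\otimes U\to Y$ are bijective. ∎

## 3. From frames to coideal subalgebras

Fix a basis $a_1,\ldots,a_d$ of $A$ and the dual basis $f_1,\ldots,f_d$ of $D$. Consider the algebra generated by the entries of four $d\times d$ matrices $u^n$, $n\in\mathbb Z/4$, subject to
$$u^n(u^{n+1})^T=(u^{n+1})^Tu^n=1.\tag{3.1}$$
It is a Hopf algebra with
$$\Delta(u^n_{ij})=\sum_lu^n_{il}\otimes u^n_{lj},\qquad\varepsilon(u^n_{ij})=\delta_{ij},\qquad S(u^n_{ij})=u^{n+1}_{ji}.$$
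In particular $S^4=\mathrm{id}$. It coacts on the vector space $A$ by $\rho(a_j)=\sum_ia_i\otimes u^0_{ij}$.

Suppose that $\psi$ is the matrix of a linear map between finite-dimensional comodules with coefficient matrices $c$ and $c'$. The obstruction to colinearity is $\theta=c'\psi-\psi c$. In matrix notation,
$$\Delta\theta=c'\otimes\theta+\theta\otimes c,\qquad\varepsilon(\theta)=0,\qquad S\theta=-c'^{-1}\theta c^{-1}.$$
So the entries of $\theta$ generate a Hopf ideal.

Apply this to the multiplication and the unit of $A$, and denote the factor Hopf algebra by $H(A)$. It is finitely presented, and $A$ is a right $H(A)$-comodule algebra. In the same way, imposing $\rho(\alpha)=\alpha\otimes1$ for an element $\alpha\in A$ yields a finitely presented factor Hopf algebra of $H(A)$.

**Lemma 3.1.** *A frame of an admissible bimodule makes $U$ a left $H(A)$-module such that*
$$a\,\iota_0(w)=\sum\iota_0(a_{(1)}w)\,a_{(0)}\qquad(a\in A,\ w\in U).\tag{3.2}$$

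*Proof.* For $n\in\mathbb Z/2$ define operators on $U$ by
$$s^n_{ij}w=p_n\bigl(a_j\iota_n(w)f_i\bigr),\qquad t^n_{ij}w=p_{n+1}\bigl(f_i\iota_n(w)a_j\bigr).$$
Then
$$a_j\iota_n(w)=\sum_i\iota_n(s^n_{ij}w)a_i,\qquad\iota_n(w)a_j=\sum_ia_i\,\iota_n(t^n_{ij}w),$$
$$\iota_n(w)f_i=\sum_jf_j\,\iota_{n+1}(s^n_{ij}w),\qquad f_i\,\iota_{n+1}(w)=\sum_j\iota_n(t^{n+1}_{ij}w)f_j.$$
In each case an expansion of the indicated shape exists and is unique, and (2.1) computes its coefficients. For example, if $\iota_n(w)f_i=\sum_lf_l\,\iota_{n+1}(w_l)$, then multiplying on the left by $a_j$ and applying $p_n$ gives $w_j=s^n_{ij}w$.

The first pair of formulas shows that $s^n$ and $t^n$ are inverse matrices. The second pair shows that $(s^n)^T$ and $(t^{n+1})^T$ are inverse. Hence
$$u^0=s^0,\qquad u^1=(t^0)^T,\qquad u^2=s^1,\qquad u^3=(t^1)^T$$
satisfy (3.1). The first formula with $n=0$ is (3.2). Applying it to $1$ and to a product shows that $a_j\mapsto\sum_ia_i\otimes s^0_{ij}$ is a unital algebra homomorphism. So the remaining relations of $H(A)$ hold too. ∎

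**Proposition 3.2.** *Take a frame as in Proposition 2.1, and let a Hopf algebra $H$ coact on the algebra $A$ and act on $U$ so that $(3.2)$ holds. Suppose that:*

1. *for some $x_0\in X$ the map $A\otimes D\to Z_X$, $a\otimes f\mapsto ax_0f$, is injective;*
2. *an algebra homomorphism $\chi:A\to k$ makes $k$ a projective left $A$-module.*

*Then $(\chi\otimes\mathrm{id})\rho$ identifies $A$ with a right coideal subalgebra of $H$, with $\varepsilon|_A=\chi$, and $H$ is a projective generator in ${}_A\mathcal M$.*

*Proof.* We first show that $A$ is simple in $\mathcal M_A^H$. Suppose that $I$ is a nonzero proper right ideal which is a subcomodule. Choose $0\ne a\in I$ and $0\ne f\in D$ with $f(I)=0$. With $Y=X^{(\mathbb N)}$, formula (3.2) gives
$$IY=IA\,\iota_0(U)=I\,\iota_0(U)\subset\iota_0(U)I.$$
For $c\in I$ we have $p_0(\iota_0(u)cf)=f(c)u=0$. Placing $x_0$ in the first summand of $Y$, we get $p_0(ax_0f)=0$. This contradicts (1) and the injectivity of $p_0$ on that summand.

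The map $(\chi\otimes\mathrm{id})\rho:A\to H$ is a homomorphism of comodule algebras. Its kernel is a proper ideal and a subcomodule, hence zero. Its composite with $\varepsilon$ is $\chi$. By (2), the functor $M\mapsto M/MA^+=M\otimes_Ak$ is exact. Now (F1) applies. ∎

## 4. Faithful flatness is not left-right symmetric

In this section $A$ is the 9-dimensional algebra of matrices
$$\begin{pmatrix}*&*&*&*\\0&*&0&0\\0&0&*&*\\0&0&*&*\end{pmatrix}.$$
The idempotent $e=1-e_{44}$ satisfies $AeA=A$, and $eAe$ is the path algebra of a quiver of type $A_3$ with alternating orientation. So $A$ is hereditary. On either side it has six indecomposable modules, of which three are projective and the other three are injective. Every module is a direct sum of these [12].

It follows that $\operatorname{Hom}_A(D,A)=0$ on either side, and dually $D\otimes_AD=0$. Consequently, for any left module $M$,
$$M\text{ is injective}\iff D\otimes_AM=0,\qquad M\text{ is projective}\iff\operatorname{Hom}_A(D,M)=0.\tag{4.1}$$
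The analogous statements hold for right modules.

Call a bimodule *biprojective* if it is projective on each side. Put $A^e=A\otimes A^{\mathrm{op}}$, and let $F=A\otimes A$ be the free bimodule of rank one.

**Lemma 4.1.** *There is an admissible bimodule $X$ containing $F$ such that $X/F$ is biprojective.*

*Proof.* Give $D\otimes D$ the outer bimodule structure, and let $K$ be the kernel of an epimorphism onto it from a finitely generated free bimodule. As $A$ is hereditary, $K$ is biprojective. The Künneth formula gives
$$\operatorname{Ext}^1_{A^e}(K,F)\cong\operatorname{Ext}^2_{A^e}(D\otimes D,F)\cong\operatorname{Ext}^1({}_AD,{}_AA)\otimes\operatorname{Ext}^1(D_A,A_A),$$
compatibly with the action of $\operatorname{End}_{A^e}F=\operatorname{End}({}_AA)\otimes\operatorname{End}(A_A)$.

The two factors on the right are the transposes of ${}_AD$ and $D_A$. Transposition is a bijection between the nonprojective indecomposables on the two sides [1, Ch. IV], and here these are the indecomposable injectives. Each factor therefore contains all indecomposable injectives, and so is faithful. Thus $\operatorname{End}_{A^e}F$ acts faithfully on $\operatorname{Ext}^1_{A^e}(K,F)$.

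Take an extension
$$0\to F\to E\to K^m\to0$$
whose components form a basis of this $\operatorname{Ext}$ space. An endomorphism of $F$ that extends to $E\to F$ annihilates these classes, and is therefore zero. In other words, every bimodule map $E\to F$ vanishes on $F$.

Starting with $T_0=F$, choose an epimorphism $F^r\to T_i$ and define $T_{i+1}$ as its pushout along $F^r\to E^r$. Then $T_i\subset T_{i+1}$, the quotient is a direct sum of copies of $K$, and every bimodule map $T_{i+1}\to F$ vanishes on $T_i$. Put $X_0=\bigcup T_i$. Both $X_0$ and $X_0/F$ are biprojective, and
$$(D\otimes_AX_0\otimes_AD)^*\cong\operatorname{Hom}_{A^e}(X_0,F)=0.$$

Call a bimodule $T$ *good* if it is biprojective, has at most countable dimension, and satisfies $D\otimes_AT\otimes_AD=0$. Thus $X_0$ is good.

Let $T$ be good and put $W=T\otimes_AD$. By (4.1), $W$ is an injective left module. Hence the bimodule $T^+=\operatorname{Hom}({}_AD,{}_AW)$ is left projective, and evaluation is a bimodule isomorphism
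$$D\otimes_AT^+\cong T\otimes_AD.$$
Furthermore,
$$\operatorname{Hom}(D_A,T^+_A)\cong\operatorname{Hom}\bigl({}_AD,\operatorname{Hom}(D_A,W_A)\bigr)\cong\operatorname{Hom}({}_AD,{}_AT)=0.$$
So $T^+$ is right projective by (4.1). Since $D\otimes_AT^+\otimes_AD\cong T\otimes_AD\otimes_AD=0$, the bimodule $T^+$ is good. Symmetrically, there is a good bimodule $T^-$ with $T^-\otimes_AD\cong D\otimes_AT$.

We obtain good bimodules $X_n$, $n\in\mathbb Z$, with $X_n\otimes_AD\cong D\otimes_AX_{n+1}$. Their direct sum $X$ has the required properties. ∎

**Theorem 4.2.** *The algebra $A$ is a right coideal subalgebra of a finitely presented Hopf algebra $H$ with $S^4=\mathrm{id}$ such that $H$ is a free left $A$-module, but not a flat right $A$-module. In fact $H_A$ is injective and $\operatorname{Hom}(H_A,A_A)=0$.*

*Proof.* Take $X$ from Lemma 4.1. The inclusion $F\subset X$ splits on each side. Hence $e'X$ and $Xe'$ have the nonzero free direct summands $e'A\otimes A$ and $A\otimes Ae'$, and Proposition 2.1 applies. The splitting also shows that $x_0=1\otimes1\in F$ satisfies condition (1) of Proposition 3.2.

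Let $\chi$ be the $(1,1)$ entry. The corresponding left module is $Ae_{11}=ke_{11}$, which is projective. By Lemma 3.1 and Proposition 3.2, $A$ is a right coideal subalgebra of $H(A)$, and $H(A)$ is a projective generator in ${}_A\mathcal M$.

Put $H=H(A)\otimes k[\mathbb Z]$. Each indecomposable projective left $A$-module occurs in $H$ with countably infinite multiplicity. So $H$ is a free left $A$-module.

Give $D$ the dual comodule structure for which the evaluation $A\otimes D\to k$ is colinear. It exists because $S$ is bijective. The left action $A\otimes D\to D$ is adjoint to the colinear map $c\otimes a\otimes f\mapsto f(ca)$, so $D\in{}_A\mathcal M^H$. Now
$$(D/A^+D)^*=\{\lambda\in A\mid\lambda A^+=0\}.$$
Such an element $\lambda$ lies in $Ae_{11}=ke_{11}$, since $1-e_{11}\in A^+$. It is zero, since $e_{12}\in A^+$ and $e_{11}e_{12}\ne0$.

Thus $D=A^+D$, and (F3) gives $H\otimes_AD=0$. By the right version of (4.1), $H_A$ is injective. Also $\operatorname{Hom}(H_A,A_A)\cong(H\otimes_AD)^*=0$. Flat modules over a finite-dimensional algebra are projective, so $H_A$ is not flat. ∎

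**Corollary 4.3.** *In this example $A^*$ is an object of ${}_A\mathcal M^H$ which is not projective over $A$. Moreover, $H$ is left faithfully coflat over $C=H/HA^+$, but as a right $C$-comodule it is neither coflat nor a cogenerator.*

*Proof.* The first assertion was seen above. By (F2), $H$ is left faithfully coflat and $A={}^{\mathrm{co}\,C}H$. If $H$ were injective or a cogenerator in $\mathcal M^C$, it would be a generator or projective in $\mathcal M_A$, respectively [15, Prop. 2.2]. Both are impossible since $\operatorname{Hom}(H_A,A_A)=0$. ∎

## 5. Nonprojective Hopf modules under two-sided faithful flatness

Now let
$$A=k\times M_2(k)\times k[x]/(x^2),$$
and let $\chi$ be the first projection. This is a Frobenius algebra of dimension 7. Its simple right module $N=k[x]/(x)$ has infinite flat dimension.

**Theorem 5.1.** *The algebra $A$ is a right coideal subalgebra of a finitely presented Hopf algebra $H$ with $S^4=\mathrm{id}$ such that $H$ is left and right faithfully flat over $A$, and the $A$-module $G=(A\oplus N)^2$ admits the structure of an object of $\mathcal M_A^H$.*

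*Proof.* Put $\Lambda=\operatorname{End}_A(A\oplus G)$ and, in this proof, $D=\Lambda^*$. Let $\alpha,\beta\in\Lambda$ be the projections onto $A$ and $G$. Then $\alpha\Lambda\alpha=A$ and $\beta\Lambda\alpha=G$.

Since $A$ is Frobenius,
$$\alpha\Lambda=\operatorname{Hom}_A(A\oplus G,A)\cong(A\oplus G)^*=(\Lambda\alpha)^*=\alpha D$$
as right $\Lambda$-modules. Dually, $\Lambda\alpha\cong D\alpha$ as left modules. It follows that
$$X=\Lambda\oplus(\Lambda\alpha\otimes\alpha\Lambda)$$
is an admissible $\Lambda$-bimodule. Indeed, both $X\otimes_\Lambda D$ and $D\otimes_\Lambda X$ are isomorphic to $D\oplus(\Lambda\alpha\otimes\alpha\Lambda)$. Write $Z=Z_X$.

Let $\eta\in\{\alpha,\beta\}$. As $A$ is a direct summand of $G$, the right module $\eta X$ is a direct summand of a direct sum of copies of $\eta\Lambda$. So $\eta X\eta$ is right projective over $\eta\Lambda\eta$, and the natural maps
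$$\eta X\eta\otimes_{\eta\Lambda\eta}\eta\Lambda\to\eta X,\qquad\eta X\eta\otimes_{\eta\Lambda\eta}\eta D\eta\to\eta Z\eta\tag{5.1}$$
are bijective. The same holds with sides interchanged. Since $\eta D\eta=(\eta\Lambda\eta)^*$, the corner $\eta X\eta$ is an admissible $\eta\Lambda\eta$-bimodule, with $Z_{\eta X\eta}=\eta Z\eta$.

Proposition 2.1 applies to both corners. For $\eta=\alpha$ we have $\alpha X\alpha=A\oplus(A\otimes A)$, and we take $e=(1,e_{11},1)$. For $\eta=\beta$ the algebra $\beta\Lambda\beta$ is a $2\times2$ matrix algebra over $\operatorname{End}_A(A\oplus N)$, and it is a bimodule direct summand of $\beta X\beta$. Here we take $e=e_{11}$.

We obtain frames $(\iota_n^\eta,p_n^\eta)$ of $(\eta X\eta)^{(\mathbb N)}$. Their underlying spaces both have countably infinite dimension, so we may identify them with one space $U$. Set
$$\iota_n=\iota_n^\alpha+\iota_n^\beta,\qquad p_n(z)=p_n^\alpha(\alpha z\alpha)+p_n^\beta(\beta z\beta).$$
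This is a frame of $X^{(\mathbb N)}$. Bijectivity follows from (5.1) and its left version, and (2.1) follows from $f(\alpha)+f(\beta)=f(1)$.

Let $H$ be the factor Hopf algebra of $H(\Lambda)$ defined by $\rho(\alpha)=\alpha\otimes1$. Since $\alpha\,\iota_0(w)=\iota_0(w)\,\alpha$, the action of $H(\Lambda)$ on $U$ factors through $H$. The idempotents $\alpha$ and $\beta$ are invariant under the coaction of $H$. So $A=\alpha\Lambda\alpha$ is an $H$-comodule algebra, and $G=\beta\Lambda\alpha$ is an object of $\mathcal M_A^H$.

Formula (3.2) holds for $A$ and $\iota_0^\alpha$. Proposition 3.2, with $x_0=1\otimes1\in A\otimes A$, shows that $A$ is a right coideal subalgebra over which $H$ is left faithfully flat.

The module $k$ is also right projective, so $H$ is right flat by (F1) applied to $H^{\mathrm{op}}$. Finally, $A_A$ is injective and hence a direct summand of $H_A$. Therefore $H$ is right faithfully flat. ∎

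## 6. When are all Hopf modules projective?

We return to an arbitrary Hopf algebra $H$. The global dimension of a coalgebra is the supremum of the injective dimensions of its comodules. It does not depend on the side [11, Cor. 3]. The next proof refines the arguments of [15, §§8, 9].

**Theorem 6.1.** *Let $A$ be a right coideal subalgebra of $H$, and $C=H/HA^+$.*

1. *Conditions $(0.1)$ and $(0.3)$ are equivalent, and they imply $(0.2)$ and $(0.4)$. If $A={}^{\mathrm{co}\,C}H$, all four are equivalent.*
2. *They hold if $H$ is flat over $A$ on both sides, faithfully flat on at least one side, and either $\operatorname{w.gl.dim}A<\infty$ or $\operatorname{gl.dim}C<\infty$.*
3. *If $(0.1)$ holds, then $\operatorname{w.gl.dim}A$ is at most the weak global dimension of the algebra $H$, and $\operatorname{gl.dim}C$ is at most the global dimension of the coalgebra $H$.*

*Proof.* (1) Assume (0.1). By (F4), $H$ is faithfully flat on both sides and (0.2) holds. Thus $H\otimes_AW$ is an injective $C$-comodule for every left $A$-module $W$. By (F5), the functor $\operatorname{Hom}_A(?,W)$ is exact on ${}_A\mathcal M^H$.

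Given $N\in{}_A\mathcal M^H$, apply this to the kernel $W$ of the action map $A\otimes N\to N$. We see that this map splits as a map of $A$-modules. So $N$ is projective, which proves (0.3). The converse follows by passing to $H^{\mathrm{op}}$. The remaining assertions follow from (F4).

(2) The antipode induces an antiisomorphism between $C$ and $H/A^+H$ [15, (1.7)]. In view of (1), we may therefore pass to $H^{\mathrm{op}}$ if necessary and assume that $H$ is left faithfully flat and right flat.

The equivalence in (F2) sends injective comodules to direct summands of direct sums of copies of $H$. These are flat right $A$-modules. Hence each $M\in\mathcal M_A^H$ fits into an exact sequence
$$0\to M\to E^0\to E^1\to\cdots$$
with all $E^i$ flat over $A$. If $\operatorname{gl.dim}C<\infty$, this sequence can be chosen finite, and then $M$ is flat. If $\operatorname{w.gl.dim}A=d<\infty$, then $M$ is a $d$-th syzygy in a flat resolution, and again is flat. Now apply (F4) and (1).

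(3) For a left $A$-module $W$, the module $W\otimes H$ is projective by (0.3). By Lazard's theorem, $W\otimes P$ with the diagonal action is then flat over $A$ for every flat left $H$-module $P$. Tensoring $W$ with a flat resolution of the $H$-module $k$ gives the first inequality.

Dually, for $V\in\mathcal M^C$, the object $H\otimes V$ of ${}_H\mathcal M^C$ is an injective comodule by (0.4). Hence $Q\otimes V$, with coaction
$$y\otimes v\mapsto\sum y_{(0)}\otimes v_{(0)}\otimes y_{(1)}v_{(1)},$$
is injective for every injective $H$-comodule $Q$. Tensoring $V$ with an injective resolution of the $H$-comodule $k$ gives the second inequality. ∎

## 7. A singular quantum sphere

Let $\operatorname{char}k=0$, and let $q\in k^\times$ not be a root of unity. We use the standard generators of $U_q=U_q(\mathfrak{sl}_2)$, with
$$\Delta E=E\otimes1+K\otimes E,\qquad\Delta F=F\otimes K^{-1}+1\otimes F,\qquad\Delta K=K\otimes K.$$
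Its simple finite-dimensional modules of type 1 are the modules $V_n$ of dimension $n+1$, and
$$V_1\otimes V_n\cong V_{n+1}\oplus V_{n-1}\qquad(n\ge1).$$
Their matrix coefficients span the cosemisimple Hopf algebra $H=\mathcal O_q(SL_2)$. See [5] for these facts.

The subalgebra constructed below is a Podleś sphere, described by a twisted primitive element as in [3]. Müller and Schneider [10] proved faithful flatness, and cosemisimplicity of the factor coalgebra, for Podleś spheres outside a countable set of parameters. Our parameter lies in that set. Its choice is suggested by the singular primitive quotient of $U(\mathfrak{sl}_2)$, which has infinite global dimension [17].

**Theorem 7.1.** *The Hopf algebra $H=\mathcal O_q(SL_2)$ has a right coideal subalgebra over which it is left and right faithfully flat, and for which none of $(0.1)$–$(0.4)$ holds.*

*Proof.* Put
$$b=E-q(q-q^{-1})^2KF+2K.$$
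Then
$$\Delta b=K\otimes b+(b-2K)\otimes1,$$
so $k[b]$ is a left coideal subalgebra of $U_q$. The kernel of the restriction map $H\to k[b]^\circ$ is therefore a coideal and a left ideal. The image $C$ is a left $H$-module factor coalgebra of $H$.

Write $\lambda_m=q^m+q^{-m}$. Then $\lambda_m=\lambda_l$ if and only if $m=\pm l$. For a $k[b]$-module $W$, the element $b$ acts on $V_1\otimes W=W\oplus W$ by the matrix
$$\begin{pmatrix}qb&1\\-(q-q^{-1})^2&q^{-1}b\end{pmatrix}.$$
When $b$ acts on $W$ as the scalar $\lambda_m$, this matrix has trace $\lambda_{m+1}+\lambda_{m-1}$ and determinant $\lambda_{m+1}\lambda_{m-1}$. On $V_0$ the element $b$ acts as $\lambda_0=2$. By induction, its eigenvalues on $V_n$, counted with multiplicity, are
$$\lambda_n,\ \lambda_{n-2},\ \ldots,\ \lambda_{-n}.$$

In a weight basis of $V_n$ the matrix of $b$ is tridiagonal, and all entries adjacent to the diagonal are nonzero. So $V_n$ is a cyclic $k[b]$-module. Put
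$$R_0=k[b]/(b-\lambda_0),\qquad R_m=k[b]/(b-\lambda_m)^2\quad(m>0).$$
We conclude that
$$V_n\cong\bigoplus_{0\le m\le n,\ m\equiv n\ (\mathrm{mod}\ 2)}R_m,\qquad\qquad C=\bigoplus_{m\ge0}R_m^*.$$

The algebras $R_m$ are commutative, local and Frobenius. So the modules $R_m$ are exactly the indecomposable injective $C$-comodules, on either side.

As a right comodule, $H$ is a direct sum of copies of the $V_n$, with each of them occurring. As a left comodule it is the corresponding sum of their duals, on which $b$ has the same Jordan form. Thus $H$ is an injective cogenerator over $C$ on both sides.

By (F2), $H$ is left and right faithfully flat over $A={}^{\mathrm{co}\,C}H$, and $C=H/HA^+$. The coalgebra $H$ has global dimension zero, whereas $C$ is not cosemisimple. By parts (1) and (3) of Theorem 6.1, none of (0.1)–(0.4) holds. ∎
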